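\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\nb}{\mathbf{n}_{\mathrm{b}}}
\newcommand{\Ub}{U_{\mathrm{b}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Dir}{\mathscr{D}}
\newcommand{\Pol}{\mathscr{P}}
\DeclareMathOperator{\tr}{tr}

\title{Unbounded Multistability for Nematics on Squares and Polygons\\ in the Landau-de Gennes Theory}
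\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stable equilibria of the full Landau-de Gennes energy on a polygon of size $\lambda$ with tangent boundary conditions. The boundary data are uniaxial, and the corners are smoothed over a length $\rho$. If $\rho$ exceeds a fixed number of correlation lengths, then at any temperature in the nematic phase there are at least $c\log(\lambda/\rho)$ stable equilibria for large $\lambda$. In particular, the number of stable states of a square well is unbounded. There is one equilibrium for each skyrmion charge $k$ with $|k|\le c\log(\lambda/\rho)$, protected by an energy barrier that is independent of $k$, $\lambda$ and $\rho$. This range of charges has the optimal order: for smooth corners, any nearly uniaxial equilibrium with a given barrier has charge $O(\log(\lambda/\rho))$. We also find stable equilibria of every charge on large dilates of any simply connected $C^{1,1}$ domain whose boundary is not real analytic.
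\end{abstract}

\section{Introduction}
\label{sec:intro}

A nematic liquid crystal is a fluid whose molecules tend to line up with a local direction, the director \cite{dg}. The walls of a small cavity may be compatible with several stable director patterns, and a device that can rest in any of them needs power only to switch. It is therefore important to know how many stable equilibria a cavity has, and how this number depends on its size and shape. We address this question for polygonal wells in the Landau-de Gennes (LdG) theory, starting from the work of Canevari, Majumdar and Spicer \cite{cms} on squares and hexagons.

The square well with tangent boundary conditions is the most studied example. Small squares have a single equilibrium, the well order reconstruction solution, which was found numerically in \cite{km}. In \cite{cms}, the authors construct this solution at a special temperature, prove that it loses stability as the size $\lambda$ grows, and ask how geometry and temperature govern the multiplicity of equilibria. Their construction is extended to all low temperatures and to three-dimensional wells in \cite{chmw}. For large squares, experiments and simulations give six stable states, two diagonal and four rotated \cite{tsakonas,luo}, along with many further critical points \cite{robinson}. For a regular polygon with $K$ edges, a heuristic count in \cite{hmz} gives at least $\binom K2$ stable states. These lists consist of planar textures, for which the vertical vector $\hat{\mathbf z}$ is an eigenvector of the order parameter $\Q$, and they stop growing once $\lambda$ is large. Less is known when all five components of $\Q$ are free. On a large disc, Ignat, Nguyen, Slastikov and Zarnescu \cite{insz} prove that there are exactly two minimizers, both non-planar, and at least five critical points. We know of no earlier result in which the number of stable LdG equilibria of a well is unbounded.

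Our idea comes from harmonic maps into $S^2$. Brezis and Coron \cite{bc} and Jost \cite{jost} showed that a bubble can be glued to a non-constant map at a cost strictly below the energy of a free bubble. Soyeur \cite{soyeur}, Qing \cite{qing} and Kuwert \cite{kuwert} went on to study the existence of minimizers in each homotopy class. Gluing is also the basis of recent existence results for magnetic skyrmions \cite{mss}, where a chiral term supplies the stabilization. The LdG energy considered here has no chiral term. Moreover, its admissible class is an affine space, so there are no homotopy classes and a bubble can disappear by shrinking to the correlation length. In fact, harmonic maps need not survive this kind of relaxation at all \cite{gianocca}.

We prove that the corners of a well stabilize an unbounded number of such bubbles, or skyrmions. Consider any polygon of size $\lambda$, and smooth the tangent boundary condition over a length $\rho$ near the vertices, either by rounding the corners or by rotating the boundary director continuously. Suppose that $\rho$ is at least a fixed multiple of the correlation length and that $\lambda/\rho$ is large. Theorem~\ref{th:main} then gives a stable equilibrium for every admissible skyrmion charge $k$ with
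\[
 |k|\le c\log(\lambda/\rho).
\]
Each of these equilibria is free of defects and is surrounded by an energy barrier that does not depend on $k$, $\lambda$ or $\rho$. The result holds at all temperatures below the nematic-isotropic transition. Those equilibria with $k\neq0$ are not planar, so the reduced models cannot detect them. The logarithm counts the length scales between $\rho$ and $\lambda$: on each scale, a corner can hold a skyrmion at less than its usual cost. We stress that our boundary data are uniaxial everywhere. The biaxial data prescribed near the vertices in \cite{cms,chmw,hmz} are not covered.

In Section~\ref{sec:pen}, we add to the LdG energy a penalty on the charge that is slightly smaller than the cost of a bubble. Bethuel and Brezis \cite{bb} used a penalty of this kind for harmonic maps in three dimensions. It gives estimates of Hardt-Kinderlehrer-Lin type \cite{hkl} that are independent of the domain and of the charge, and these yield the uniform barrier. In Section~\ref{sec:polygon}, we prove the main theorem. In Section~\ref{sec:upper}, we prove a matching upper bound on the charge of all nearly uniaxial equilibria with a given barrier (Theorem~\ref{th:upper}). In Section~\ref{sec:fixed}, we turn to domains of fixed shape and show that the number of stable equilibria tends to infinity whenever the boundary is $C^{1,1}$ but not real analytic (Corollary~\ref{cor:fixed}).

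\section{Preliminaries}
\label{sec:prelim}

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices. The LdG energy of $\Q\colon\Omega\subset\R^2\to S_0$ is
\[
 \int_\Omega \frac L2|\nabla\Q|^2+f_B(\Q),\qquad
 f_B(\Q):=\frac A2\tr\Q^2-\frac B3\tr\Q^3+\frac C4(\tr\Q^2)^2 .
\]
We fix $L,B,C>0$ and any temperature $A<B^2/27C$. The minimizers of $f_B$ are the tensors $s_+(\n\otimes\n-\mathbf I/3)$ with $\n\in S^2$, where $s_+=(B+\sqrt{B^2-24AC})/4C$. In the directions normal to this set, the Hessian of $f_B$ has the positive eigenvalues $Bs_+$ (twice) and $s_+(4Cs_+-B)/3$.

We measure lengths in units of the correlation length $\sqrt{LC}/B$ and divide $\Q$ by $\sqrt2\,s_+$. Up to an additive constant and the factor $2s_+^2L$, the energy becomes
\begin{equation}\label{E}
 E[\Q]:=\int_\Omega e(\Q),\qquad e(\Q):=\frac12|\nabla\Q|^2+F(\Q).
\end{equation}
Here $F\ge0$ is a quartic polynomial that depends only on $AC/B^2$ and vanishes exactly on
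\[
 \N:=\iota(S^2),\qquad \iota(\n):=\frac1{\sqrt2}\Big(\n\otimes\n-\frac{\mathbf I}3\Big).
\]
The map $\iota$ is a local isometry. An \emph{equilibrium} is a solution of $\Delta\Q=DF(\Q)$.

Let $d(\Q)$ be the distance from $\Q$ to $\N$. There are $\eta_0\in(0,1)$ and $M_0,R_0\ge1$ with the following properties. On $\{d\le\eta_0\}$, the nearest-point projection $\Pi$ onto $\N$ is smooth and, with $\Y:=\Q-\Pi(\Q)$,
\begin{equation}\label{F1}
 \|D\Pi\|^2\le1+M_0d,\quad \frac{d^2}{M_0}\le F\le M_0d^2,\quad |DF|\le M_0d,\quad DF\cdot\Y\ge\frac{d^2}{M_0}.
\end{equation}
In particular, $F$ increases along normal segments. The ball $\{|\Q|\le R_0\}$ contains $\{d\le\eta_0\}$ and, if $T$ is the nearest-point projection onto this ball,
\begin{equation}\label{F2}
 F\circ T\le F,\qquad D^2F\ge-M_0\qquad\text{on }S_0 .
\end{equation}
The letters $M$ and $c$ denote large and small positive constants that may change from line to line. We write $D_r(x)$ for a disc, $\Omega_r(x):=\Omega\cap D_r(x)$, $E[\Q;\omega]:=\int_\omega e(\Q)$ and $\Dir[\n;\omega]:=\frac12\int_\omega|\nabla\n|^2$.

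Throughout, $\Omega$ is a bounded, simply connected Lipschitz domain, and $\nb\colon\partial\Omega\to S^2$ is Lipschitz for the Euclidean distance. For $0<\eta\le\eta_0$, we set
\begin{gather*}
 \A:=\{\Q\in H^1(\Omega,S_0)\colon \Q=\iota(\nb)\text{ on }\partial\Omega\},\qquad
 \A_\eta:=\{\Q\in\A\colon d(\Q)\le\eta\text{ a.e.}\},\\
 \Hs:=\{\n\in H^1(\Omega,S^2)\colon \n=\nb\text{ on }\partial\Omega\}.
\end{gather*}
For $\Q\in\A_\eta$, the field $\Pi(\Q)$ has an $H^1$ lifting to $S^2$, unique up to sign \cite{bz}. Its trace is $\nb$ times an $H^{1/2}$ function with values $\pm1$, and such a function is constant. Hence $\Q=\iota(\n)+\Y$ for a unique $\n\in\Hs$, the \emph{director} of $\Q$. We define the \emph{charge} by
\[
 \deg\Q=\deg\n:=\frac1{4\pi}\int_\Omega J(\n),\qquad J(\n):=\n\cdot(\partial_1\n\times\partial_2\n).
\]
The charges of two maps in $\Hs$ differ by an integer \cite{bc}, so all charges lie in a coset $\K$ of $\mathbb Z$. By \eqref{F1},
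\begin{equation}\label{kappa}
 |J(\n)|\le\tfrac12|\nabla\n|^2\le\kappa\,e(\Q),\qquad \kappa:=1+M_0\eta .
\end{equation}

If $\nb$ lies in the equator and has winding number $j$, then $\K=j/2+\mathbb Z$. In this case a continuous director of non-zero charge is parallel to every line of $\R^3$ somewhere. Indeed, if it missed an antipodal pair off the equator, its Brouwer degree would vanish over both hemispheres, and so would its charge.

Given $b>0$, we say that $\Q\in\A$ is \emph{$b$-stable} if it minimizes $E$ in the path component of
\[
 \{\Pv\in\A\colon E[\Pv]<E[\Q]+b\}
\]
that contains it, where paths are continuous in $H^1$. Thus $\Q$ is a local minimizer in $H^1$, hence an equilibrium, and the energy must rise by at least $b$ on any path to a state of lower energy.

We need two known constructions, whose short proofs we include. The first is from \cite{hkl}. Applied to a Lipschitz extension of $\nb$, it shows that $\Hs$ and $\A_\eta$ are non-empty.

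\begin{lemma}\label{lem:proj}
Let $\w\in H^1(\Omega,\R^3)$ have trace $\nb$, with $|\w|=1$ a.e.\ outside a set $\omega$. Then there is $\n\in\Hs$ such that $\n=\w$ a.e.\ outside $\omega$ and $\int_\omega|\nabla\n|^2\le M\int_\omega|\nabla\w|^2$, for an absolute constant $M$.
\end{lemma}
\begin{proof}
For $p\in\R^3$ with $|p|<1/2$, let $\Psi_p(y)$ be the point where the half-line from $p$ through $y$ meets $S^2$. Then $\Psi_p$ is the identity on $S^2$ and $|D\Psi_p(y)|\le M/|y-p|$. By Fubini's theorem, we can choose $p$ so that $\{\w=p\}$ is a null set and $\int_\omega|\nabla\w|^2|\w-p|^{-2}\le M\int_\omega|\nabla\w|^2$. The maps $\min\{1,|\w-p|/\delta\}\Psi_p(\w)$, $0<\delta<1/2$, have trace $\nb$ and satisfy the required bound. We let $\delta\to0$.
\end{proof}

We call $\n$ \emph{holomorphic} if $\frac12|\nabla\n|^2=J(\n)$ a.e., and \emph{antiholomorphic} if $\frac12|\nabla\n|^2=-J(\n)$ a.e. If $u$ is a positively oriented stereographic coordinate of $\n$ and $z=x_1+ix_2$, then
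\begin{equation}\label{dbar}
 \frac12|\nabla\n|^2-J(\n)=\frac{8|\bar\partial u|^2}{(1+|u|^2)^2}.
\end{equation}
We fix $\chi_0\in C^\infty_{\mathrm c}(D_1(0))$ equal to $1$ near $0$. The next lemma is the gluing estimate of \cite{bc,jost}.

\begin{lemma}\label{lem:insert}
Fix a sign $\pm$. Let $\n$ be a smooth $S^2$-valued map near $x_0$, with $\frac12|\nabla\n|^2>\pm J(\n)$ at $x_0$. On every small disc $D$ about $x_0$ there is a smooth $S^2$-valued map $\n'$, equal to $\n$ near $\partial D$, such that
\[
 \int_DJ(\n')=\int_DJ(\n)\pm4\pi,\qquad \Dir[\n';D]<\Dir[\n;D]+4\pi .
\]
\end{lemma}
\begin{proof}
After an isometry of $S^2$, we may take the sign $+$, $x_0=0$ and $u(0)=0$. Then $a:=\bar\partial u(0)\ne0$. On $D=D_r(0)$ we set $u':=u+sr^2a\chi_0(z/r)/z$, with $s>0$. This is a smooth map into the Riemann sphere with one simple, positively oriented pole, so the integral of $J$ increases by $4\pi$. Since $\int\bar\partial\chi_0/z=-\pi$,
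\[
 \int_{D\setminus\{0\}}|\bar\partial u'|^2=r^2|a|^2\Big(\pi-2\pi s+s^2\int\Big|\frac{\bar\partial\chi_0}z\Big|^2\Big)+o(r^2),
 \qquad \int_D\frac{|\bar\partial u|^2}{(1+|u|^2)^2}=\pi r^2|a|^2+o(r^2).
\]
For $s$ small and then $r$ small, the integral of \eqref{dbar} is therefore strictly smaller for $u'$ than for $u$.
\end{proof}

\section{A Penalized Variational Problem}
\label{sec:pen}

Fix $\sigma\in(0,4\pi)$, and $\eta\in(0,\eta_0]$ so small that
\begin{equation}\label{theta}
 \theta:=\frac{\sigma\kappa}{4\pi}<1 .
\end{equation}
For $k\in\K$, we consider the functional
\[
 G_k[\Q]:=E[\Q]+\sigma\,|\deg\Q-k|,\qquad \Q\in\A_\eta .
\]
We assume that $\nb$ has Lipschitz constant at most $1/\rho$, with $\rho\ge2$. The constants in this section depend only on $\sigma$, $\eta$ and $F$. In particular, they do not depend on $\Omega$, $\nb$, $\rho$ or $k$. Our goal is the following criterion.

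\begin{proposition}\label{prop:criterion}
The functional $G_k$ has a minimizer in $\A_\eta$. There are $b,\rho_0,\beta,M>0$ such that, if $\rho\ge\rho_0$ and a minimizer $\Q$ has charge $k$, then:
\begin{itemize}
\item[(i)] $\Q$ is continuous on $\overline\Omega$ and $d(\Q)\le M\rho^{-\beta}$;
\item[(ii)] $\Q$ is $b$-stable;
\item[(iii)] no path in $\{E<E[\Q]+b\}$ joins $\Q$ to an equilibrium in $\A_\eta$ with a different charge.
\end{itemize}
\end{proposition}

We begin with a hole-filling estimate that uses only the simple connectedness of $\Omega$.

\begin{lemma}\label{lem:decay}
Let $U\in H^1(\Omega,\R^N)$ and a Lipschitz map $\Ub\colon\R^2\to\R^N$ agree on $\partial\Omega$. Let $e\in L^1(\Omega)$, $R>0$ and $\tau\ge0$. Suppose that $|U|,|\Ub|\le M_1$, $|\nabla\Ub|\le M_1/R$, $|\nabla U|^2\le M_1e$, and that for all $x\in\R^2$
\begin{equation}\label{H}
 \int_{\Omega_r(x)}e\le M_1\bigg\{\int_{\Omega_t(x)\setminus\Omega_r(x)}\Big(e+\frac{|U-V|^2}{(t-r)^2}\Big)+\frac{t^2}{R^2}+\tau\bigg\}
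\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $0<r<t\le R$ and $V=\Ub$;
\item[(b)] $t=2r\le R$, $D_t(x)\subset\Omega$, and $V$ is the mean of $U$ over $D_t(x)\setminus D_r(x)$.
\end{itemize}
Then there are $\gamma\in(0,1)$ and $M$, depending only on $M_1$ and $N$, such that
\begin{equation}\label{decay}
 \int_{\Omega_r(x)}e\le M\big((r/R)^{2\gamma}+\tau\big)\qquad\text{for }0<r\le R/2 .
\end{equation}
If $\tau=0$, then $|U(x)-U(y)|\le M(|x-y|/R)^\gamma$ on $\overline\Omega$.
\end{lemma}
\begin{proof}
Fix $x$ and let $m(r):=\int_{\Omega_r}e$. We add $M_1m(r)$ to both sides of \eqref{H} in case (a) and obtain
\[
 m(r)\le\frac{M_1}{1+M_1}\,m(t)+\frac{MR^2}{(t-r)^2}+1+\tau\qquad\text{for }R/2\le r<t\le R .
\]
The iteration lemma \cite[Lemma~6.1]{giusti} gives $m(R/2)\le M(1+\tau)$.

Now let $r\le R/8$. If $D_{2r}\subset\Omega$, we use (b) and the Poincar\'e inequality on the annulus. Otherwise, every circle $\partial D_s$ with $s>2r$ meets $\R^2\setminus\Omega$, because this set is connected and unbounded. The Poincar\'e inequality on these circles then gives
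\[
 \int_{\Omega_{4r}\setminus\Omega_{2r}}|\varphi|^2\le Mr^2\int_{\Omega_{4r}\setminus\Omega_{2r}}|\nabla\varphi|^2
\]
for $\varphi\in C^\infty_{\mathrm c}(\Omega)$ and, by density, for $\varphi=U-\Ub$. We use (a) with the radii $2r$ and $4r$. In both cases,
\[
 m(r)\le M\big(m(4r)-m(r)+r^2/R^2+\tau\big).
\]
Hence $m(r)\le\frac M{1+M}m(4r)+r^2/R^2+\tau$, and \eqref{decay} follows by iteration. The last assertion is Morrey's Dirichlet growth theorem, applied to $U$ extended by $\Ub$.
\end{proof}

\begin{lemma}\label{lem:near}
The charge is continuous on $\A_\eta$ for the strong $H^1$ topology, and $G_k$ attains its minimum. If $\Q\in\A_\eta$ and $G_k[\Q]\le\min G_k+\tau$, then
\begin{equation}\label{unit}
 E[\Q;\Omega_1(x)]\le M(\rho^{-2\gamma}+\tau)\qquad\text{for all }x .
\end{equation}
Every minimizer satisfies $|\Q(x)-\Q(y)|\le M|x-y|^\gamma$ on $\overline\Omega$.
\end{lemma}
\begin{proof}
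The set $\A_\eta$ is weakly closed. If $\Q_m\rightharpoonup\Q$ in $\A_\eta$, then along a subsequence $\Q_m$ and the directors $\n_m$ converge a.e.\ to $\Q$ and its director. The Jacobian $J(\n)$ is a quadratic form in $\nabla\Q$, with bounded coefficients that depend continuously on $(\n,\Q)$. This gives the continuity of the charge. By \eqref{F1} and \eqref{theta}, the two quadratic forms $\frac12|\nabla\Q|^2\pm\frac\sigma{4\pi}J(\n)$ are non-negative, hence convex. Therefore the functionals $E\pm\sigma(\deg-k)$ are weakly lower semicontinuous. So is their maximum $G_k$, and since $G_k\ge E$ a minimizer exists.

Let $G_k[\Q]\le\min G_k+\tau$. Suppose that $\Q'\in\A_\eta$ and its director agree with $\Q$ and its director outside $\Omega_t=\Omega_t(x)$. By \eqref{kappa},
\[
 \sigma|\deg\Q-\deg\Q'|\le\theta\big(E[\Q;\Omega_t]+E[\Q';\Omega_t]\big).
\]
The inequality $G_k[\Q]\le G_k[\Q']+\tau$ then yields
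\begin{equation}\label{quasi}
 (1-\theta)E[\Q;\Omega_t]\le(1+\theta)E[\Q';\Omega_t]+\tau .
\end{equation}

We verify \eqref{H} for $U:=(\n,\Y)$, $e:=e(\Q)$, $R:=\rho$ and $\Ub:=(\vv_{\mathrm b},0)$. Here $\vv_{\mathrm b}$ is an extension of $\nb$ to $\R^2$ with $|\vv_{\mathrm b}|\le1$ and Lipschitz constant at most $1/\rho$. Let $V$ be as in (a) or (b). Let $\chi$ be a cut-off function, equal to $1$ on $D_r$ and to $0$ outside $D_t$, with $|\nabla\chi|\le2/(t-r)$, and set
\[
 (\w,\Zv):=(1-\chi)U+\chi V .
\]
Let $\n'\in\Hs$ be given by Lemma~\ref{lem:proj} for $\w$ and $\omega=\Omega_t$. Let $\Y'$ be the orthogonal projection of $\Zv$ onto the normal space to $\N$ at $\iota(\n')$. Since $|\Y'|\le|\Zv|\le\eta$, the field $\Q':=\iota(\n')+\Y'$ lies in $\A_\eta$ and has director $\n'$. It is admissible in \eqref{quasi}, and
\[
 e(\Q')\le M\big(|\nabla\n'|^2+|\nabla\Zv|^2+|\Zv|^2\big).
\]
The integral of the two gradient terms over $\Omega_t$ is at most $M\int_{\Omega_t}|\nabla(\w,\Zv)|^2$, which is bounded by a multiple of the right-hand side of \eqref{H}. For the last term,
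\[
 \int_{\Omega_t}|\Zv|^2\le M\int_{\Omega_t\setminus\Omega_r}|\Y|^2\le M\int_{\Omega_t\setminus\Omega_r}F(\Q).
\]
In case (a) this holds because $\Zv=(1-\chi)\Y$, and in case (b) it follows from Jensen's inequality and $t=2r$. Thus \eqref{H} holds, and we apply Lemma~\ref{lem:decay}.
\end{proof}

A path that is continuous in $H^1$ may leave $\A_\eta$ at no energy cost. We remove this difficulty with one implicit time step of the gradient flow.

\begin{lemma}\label{lem:smooth}
There is a map $\mathcal S\colon\A\to\A$, continuous in $H^1$, such that $E[\mathcal S\Q]\le E[\Q]$ and $|\mathcal S\Q(x)-\mathcal S\Q(y)|\le M|x-y|^\gamma$ on $\overline\Omega$, for all $\Q\in\A$. It fixes every equilibrium in $\A_\eta$.
\end{lemma}
\begin{proof}
By \eqref{F2}, the functional $\Pv\mapsto E[\Pv]+M_0\|\Pv-T\Q\|_{L^2}^2$ is uniformly convex on $\A$. It has a unique critical point $\mathcal S\Q$, which is its minimizer and depends continuously on $\Q$. Comparison with $T\Q$ gives $E[\mathcal S\Q]\le E[T\Q]\le E[\Q]$. Comparison with $T\mathcal S\Q$ gives $|\mathcal S\Q|\le R_0$. An equilibrium $\Q\in\A_\eta$ satisfies $T\Q=\Q$ and is a critical point of this functional, so it is fixed.

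Let $U:=\mathcal S\Q$, and let $\Ub$ be a $1$-Lipschitz extension of $\iota(\nb)$ with $|\Ub|\le R_0$. We compare $U$ with $(1-\chi)U+\chi V$, as above. The terms without derivatives contribute at most $Mt^2$. So \eqref{H} holds with $e=|\nabla U|^2$, $R=1$ and $\tau=0$, and Lemma~\ref{lem:decay} gives the H\"older bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We take the same exponent $\gamma$ in Lemmas~\ref{lem:near} and~\ref{lem:smooth}. Suppose that $\Pv\in\A_\eta$ satisfies the H\"older bound in these lemmas, and that $G_k[\Pv]\le\min G_k+\tau$. Recall that $d(\Pv)=0$ on $\partial\Omega$. If $d(\Pv(x))=\delta$, then $d(\Pv)\ge\delta/2$ on a disc about $x$ of radius $(\delta/2M)^{1/\gamma}\le1$, and this disc is contained in $\Omega$. By \eqref{F1} and \eqref{unit},
\begin{equation}\label{sup}
 \max d(\Pv)\le M(\rho^{-2\gamma}+\tau)^{\gamma/(2+2\gamma)} .
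\end{equation}
We choose $\rho_0$ and $b$ so that the right-hand side is at most $\eta/2$ for $\rho\ge\rho_0$ and $\tau\le b$.

Taking $\Pv=\Q$ and $\tau=0$ proves (i). Small smooth perturbations of $\Q$ remain in $\A_\eta$ and have the same charge. Hence $\Q$ is an equilibrium, and $\mathcal S\Q=\Q$.

Let $(\Q^t)_{0\le t\le1}$ be a path in $\{E<E[\Q]+b\}$ with $\Q^0=\Q$, and let $\Pv^t:=\mathcal S\Q^t$. This new path starts at $\Q$ and is continuous in $H^1$. By the H\"older bound, it is also continuous in $C(\overline\Omega)$. As long as it stays in $\A_\eta$, its charge is $k$, so
\[
 G_k[\Pv^t]=E[\Pv^t]<\min G_k+b ,
\]
and \eqref{sup} gives $\max d(\Pv^t)\le\eta/2$. Therefore it never leaves $\A_\eta$, and $\deg\Pv^1=k$. It follows that
\[
 E[\Q^1]\ge E[\Pv^1]=G_k[\Pv^1]\ge G_k[\Q]=E[\Q],
\]
which is (ii). If $\Q^1$ is an equilibrium in $\A_\eta$, then $\Q^1=\Pv^1$ has charge $k$, which is (iii).
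\end{proof}

\section{Skyrmion Solutions on Polygons}
\label{sec:polygon}

Let $\Pol$ be a simple polygon with vertices $a_1,\dots,a_K$ and interior angles $\alpha_i\in(0,2\pi)\setminus\{\pi\}$. Choose $r_0\in(0,1]$ so that the discs $D_{2r_0}(a_i)$ are disjoint and each meets $\Pol$ in a sector. Fix $\Lambda\ge1$. For $\rho\ge1$ and $\lambda\ge4\rho/r_0$, we call $(\Omega,\nb)$ a \emph{well of size $\lambda$ and corner radius $\rho$} if
\begin{itemize}
\item[(W1)] outside the discs $\overline{D}_\rho(\lambda a_i)$, the domain $\Omega$ coincides with $\lambda\Pol$ and $\nb$ is tangent to the edges;
\item[(W2)] $\nb$ has Lipschitz constant at most $\Lambda/\rho$.
\end{itemize}

One example is a polygon with rounded corners and $\nb$ tangent everywhere; then $\K=\frac12+\mathbb Z$. Another is the exact square, with $\nb$ turning in the plane by $\pi/2$ near two vertices and by $-\pi/2$ near the other two. These are the boundary rotations of the diagonal and rotated states, and then $\K=\mathbb Z$. The purpose of this section is to prove our main result.

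\begin{theorem}\label{th:main}
There are $b,c,\beta,M,\rho_0,\mu_0>0$, depending only on $\Pol$, $\Lambda$ and $AC/B^2$, with the following property. Consider any well with $\rho\ge\rho_0$ and $\lambda\ge\mu_0\rho$. For every $k\in\K$ with
\[
 |k|\le c\log(\lambda/\rho),
\]
there is a $b$-stable equilibrium $\Q_k$ of charge $k$, with $d(\Q_k)\le M\rho^{-\beta}$ on $\overline\Omega$. For $j\ne k$, every path in $\A$ from $\Q_j$ to $\Q_k$ reaches the energy $\max\{E[\Q_j],E[\Q_k]\}+b$. In particular, the well has at least $2c\log(\lambda/\rho)-1$ stable equilibria.
\end{theorem}

By Proposition~\ref{prop:criterion}, we need to show that minimizers of $G_k$ have charge $k$. We use polar coordinates $(r,\varphi)$ about a vertex of angle $\alpha$. On the two adjacent edges, $\nb$ takes constant values $\mathbf p$ and $\mathbf q$. Since the edges are not parallel, the spherical distance $\omega$ between $\mathbf p$ and $\mathbf q$ lies in $(0,\pi)$. Let $\n^0(\varphi)$, $0\le\varphi\le\alpha$, be the shortest geodesic from $\mathbf p$ to $\mathbf q$, with constant speed. On each arc, $\int_0^\alpha|\partial_\varphi\n|^2\ge\omega^2/\alpha$. Hence any $\n$ with these boundary values satisfies
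\begin{equation}\label{sector}
 \Dir[\n;\{r_1<r<r_2,\ 0<\varphi<\alpha\}]\ge\frac{\omega^2}{2\alpha}\log\frac{r_2}{r_1},
\end{equation}
with equality only for $\n=\n^0$. We call such a set a \emph{block} if $\log(r_2/r_1)=1$. On a block where \eqref{sector} is almost an equality, a skyrmion can be added at a definite discount.

\begin{lemma}\label{lem:block}
There are $g,\nu\in(0,1)$ and a disc $D$, compactly contained in the block $\Sigma$ with $r_1=1$, such that the following holds. Let $\n\in H^1(\Sigma,S^2)$ equal $\mathbf p$ and $\mathbf q$ on the straight sides, with $\Dir[\n;\Sigma]\le\omega^2/2\alpha+\nu$. For each sign there is $\n'\in H^1(\Sigma,S^2)$, equal to $\n$ outside $D$, such that
\[
 \int_DJ(\n')=\int_DJ(\n)\pm4\pi,\qquad \Dir[\n';D]\le\Dir[\n;D]+4\pi-3g .
\]
\end{lemma}
\begin{proof}
We have $J(\n^0)=0$ and $\nabla\n^0\ne0$. So Lemma~\ref{lem:insert} gives maps $\n^\pm$ that equal $\n^0$ outside a small disc $D'$, change the integral of $J$ by $\pm4\pi$, and increase $\Dir$ by at most $4\pi-4g$, for some $g\in(0,1)$. Let $D$ be a slightly larger concentric disc.

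Suppose that the conclusion fails, with a fixed sign, for maps $\n_m$ such that $\Dir[\n_m;\Sigma]\to\omega^2/2\alpha$. By the equality case of \eqref{sector}, $\n_m\to\n^0$ weakly in $H^1(\Sigma)$. The convergence is strong because the energies converge. By Fubini's theorem, there is a concentric disc $D''$ between $D'$ and $D$ such that a subsequence converges in $H^1(\partial D'')$. The harmonic extensions $\mathbf h_m$ of $(\n_m-\n^0)|_{\partial D''}$ tend to zero in $H^1(D'')$ and uniformly. Set
\[
 \n_m':=\frac{\n^\pm+\mathbf h_m}{|\n^\pm+\mathbf h_m|}\quad\text{in }D'',\qquad \n'_m:=\n_m\quad\text{elsewhere}.
\]
Then $\n'_m\to\n^\pm$ in $H^1(\Sigma)$. The numbers $\int_D(J(\n_m')-J(\n_m))$ lie in $4\pi\mathbb Z$ and tend to $\pm4\pi$. Hence $\n'_m$ has the required properties for large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are only finitely many choices for the values of $\nb$ on the edges. So we may take $g$ and $\nu$ in Lemma~\ref{lem:block}, at the vertex $a_1$, to depend only on $\Pol$. We set $\sigma:=4\pi-2g$, and we will choose $\eta$ small enough for \eqref{theta} and for two further conditions below. The constants $M$ in Steps 1--3 depend only on $\Pol$, $\Lambda$ and $F$. Let $\omega_i$ and $\n_i^0$ be the distance and the geodesic at the vertex $a_i$, and let
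\[
 S_i:=\Omega\cap\{2\rho<|x-\lambda a_i|<r_0\lambda\},\qquad
 \mathcal L:=\log\frac{r_0\lambda}{2\rho},\qquad e_0:=\sum_{i=1}^K\frac{\omega_i^2}{2\alpha_i}.
\]
For $\mu_0$ large, $\mathcal L\ge\frac12\log(\lambda/\rho)\ge1$.

\emph{Step 1: a test map.} We define $\w\colon\Omega\to\R^3$ with trace $\nb$ as follows. On $S_i$, we take $\w:=\n_i^0$. On $\Omega_{2\rho}(\lambda a_i)$, we take $\w:=\chi\vv_{\mathrm b}+(1-\chi)\n_i^0$. Here $\vv_{\mathrm b}$ is a bounded $\Lambda/\rho$-Lipschitz extension of $\nb$, and $\chi$ is a cut-off between the radii $\rho$ and $2\rho$. On the rest of $\Omega$, we take the dilate of a fixed Lipschitz map on $\Pol\setminus\bigcup_iD_{r_0}(a_i)$ with the correct boundary values.

Outside $\bigcup_iS_i$, the Dirichlet integral of $\w$ is at most $M$. Lemma~\ref{lem:proj} gives $\n^*\in\Hs$ with $\Dir[\n^*;\Omega]\le e_0\mathcal L+M$. Also $|\deg\n^*|\le M$, because $J(\n_i^0)=0$. Comparing with $\iota(\n^*)$, we find that a minimizer $\Q=\iota(\n)+\Y$ of $G_k$ satisfies
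\begin{equation}\label{upper}
 E[\Q]\le e_0\mathcal L+M+4\pi|k| .
\end{equation}

\emph{Step 2: a good block.} For a portion $S=S_i\cap\{r_1<r<r_2\}$ of a sector, let
\[
 X(S):=\kappa E[\Q;S]-\frac{\omega_i^2}{2\alpha_i}\log\frac{r_2}{r_1}.
\]
This quantity is additive, and it is non-negative by \eqref{kappa} and \eqref{sector}. By \eqref{upper},
\[
 \sum_iX(S_i)\le M(\eta\mathcal L+1+|k|).
\]
The sector $S_1$ contains $\lfloor\mathcal L\rfloor$ disjoint blocks. One of them, $\Sigma$, has
\[
 X(\Sigma)\le M\Big(\eta+\frac{1+|k|}{\mathcal L}\Big)\le\nu ,
\]
provided that $\eta$ and $c$ are small and $\mu_0$ is large. Thus $E[\Q;\Sigma]\le M$ and, after a dilation, Lemma~\ref{lem:block} applies to $\n$ on $\Sigma$.

\emph{Step 3: the charge is $k$.} Suppose that $\deg\Q\ne k$. Take $\n'$ from Lemma~\ref{lem:block}, with the sign that moves the charge towards $k$. Let $\zeta\colon\Omega\to[0,1]$ vanish on $D$ and equal $1$ outside a compact subset of $\Sigma$, with $\int|\nabla\zeta|^2\le M$. Then $\Q':=\iota(\n')+\zeta\Y$ lies in $\A_\eta$, and
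\[
 E[\Q';D]=\Dir[\n';D]\le\kappa E[\Q;D]+4\pi-3g .
\]
On $\Sigma\setminus D$ we have $\Q'=\zeta\Q+(1-\zeta)\Pi(\Q)$. There, $F(\Q')\le F(\Q)$ and $|\nabla\Q'|\le\sqrt\kappa\,|\nabla\Q|+\eta|\nabla\zeta|$. Hence $E[\Q']\le E[\Q]+4\pi-3g+M\eta$. Since $|\deg\Q'-k|=|\deg\Q-k|-1$,
\[
 G_k[\Q']\le G_k[\Q]-g+M\eta<G_k[\Q]
\]
for $\eta$ small. This contradicts minimality, so $\deg\Q=k$.

The parameters $\sigma$ and $\eta$ are now fixed, independently of $k$, $\lambda$ and $\rho$. The theorem follows from Proposition~\ref{prop:criterion}, with $\rho/\Lambda$ in place of $\rho$.
\end{proof}

\section{Optimality of the Logarithmic Law}
\label{sec:upper}

We call a well \emph{smooth} if $\partial\Omega$ and $\nb$ are of class $C^2$ on the scale $\rho$. Precisely, for each $x\in\partial\Omega$ the set $\Omega_{\rho/\Lambda}(x)$ is the part of the disc on one side of a $C^2$ graph over the tangent line, with second derivative at most $\Lambda/\rho$. In addition, the second arclength derivative of $\nb$ is at most $\Lambda/\rho^2$. For instance, we may round each corner with a fixed smooth curve dilated by $\rho$, and take $\nb$ tangent. We define the local length scale
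\[
 \ell(x):=\rho+\min_i|x-\lambda a_i| .
\]
The following theorem applies to all $b$-stable equilibria near $\N$, however they are obtained.

\begin{theorem}\label{th:upper}
For every $b>0$ there are $\eta_b,M_b>0$, depending only on $b$, $\Pol$, $\Lambda$ and $AC/B^2$, such that on any smooth well every $b$-stable $\Q\in\A_{\eta_b}$ satisfies
\[
 |\nabla\Q|\le\frac{M_b}{\ell}\quad\text{on }\Omega,\qquad |\deg\Q|\le M_b\log(\lambda/\rho).
\]
\end{theorem}

The proof is by blow-up, and rests on a Liouville theorem. Let $H$ be the plane or an open half-plane, and let $\n\in C^1(\overline H,S^2)$. By a \emph{deformation} of $\n$ in a compact set $\Gamma\subset H$ we mean a family $(\n^t)_{0\le t\le1}$ in $H^1_{\mathrm{loc}}(H,S^2)$ such that:
\begin{itemize}
\item $\n^0=\n$, and $\n^t=\n$ outside $\Gamma$;
\item $t\mapsto\n^t-\n$ is continuous in $H^1$ for $t<1$, and $\n^t\to\n^1$ a.e.\ as $t\to1$.
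\end{itemize}
A bubble is thus allowed to collapse at $t=1$. We consider the property that, for all deformations,
\begin{equation}\label{S}
 \sup_t\Dir[\n^t;\Gamma]<\Dir[\n;\Gamma]+b\quad\Longrightarrow\quad\Dir[\n^1;\Gamma]\ge\Dir[\n;\Gamma].
\end{equation}

\begin{lemma}\label{lem:liouville}
If $\n$ has bounded gradient, is constant on $\partial H$, and satisfies \eqref{S} for some $b>0$, then $\n$ is constant.
\end{lemma}
\begin{proof}
Small deformations show that $\n$ is a harmonic map, hence real analytic in $H$, and that
\begin{equation}\label{second}
 \int|\nabla\vv|^2-|\nabla\n|^2|\vv|^2\ge0
\end{equation}
for smooth compactly supported $\vv\perp\n$. The Hopf differential
\[
 \phi:=|\partial_1\n|^2-|\partial_2\n|^2-2i\,\partial_1\n\cdot\partial_2\n
\]
is holomorphic and bounded. If $H$ is a half-plane, which we take to be $\{x_2>0\}$, then $\phi$ is real on $\partial H$. By reflection and Liouville's theorem, $\phi$ is constant in both cases.

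We show that $\phi=0$, using the complex form of the second variation as in \cite{siuyau}. Write $\mathcal J\vv:=\n\times\vv$, and let $\nabla_j\vv$ be the component of $\partial_j\vv$ orthogonal to $\n$. Then $\mathcal J$ commutes with $\nabla_j$, and $[\nabla_1,\nabla_2]=-J(\n)\mathcal J$. An integration by parts gives
\[
 \int|\nabla_1\vv+\mathcal J\nabla_2\vv|^2=\int|\nabla_1\vv|^2+|\nabla_2\vv|^2-J(\n)|\vv|^2 .
\]
Adding \eqref{second} for $\vv$ and for $\mathcal J\vv$ gives $\int|\nabla\n|^2|\vv|^2\le2\int(|\nabla_1\vv|^2+|\nabla_2\vv|^2)$. Therefore
\begin{equation}\label{complex}
 \int\big(|\nabla\n|^2-2J(\n)\big)|\vv|^2\le2\int|\nabla_1\vv+\mathcal J\nabla_2\vv|^2 .
\end{equation}
The fields $\av_\pm:=\partial_1\n\mp\mathcal J\partial_2\n$ satisfy
\[
 |\av_\pm|^2=|\nabla\n|^2\pm2J(\n),\qquad |\av_+||\av_-|=|\phi| .
\]
The harmonic map equation reads $\nabla_1\av_++\mathcal J\nabla_2\av_+=0$. We take $\vv=\chi\av_+$ in \eqref{complex}, with $\chi\in C^\infty_{\mathrm c}(H)$, and obtain
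\[
 |\phi|^2\int\chi^2\le4\|\nabla\n\|_\infty^2\int|\nabla\chi|^2 .
\]
Since $H$ contains arbitrarily large discs, $\phi=0$. By analyticity, one of $\av_\pm$ vanishes identically. After a reflection of $S^2$, we may assume that $\n$ is holomorphic.

If $H$ is a half-plane, then $\n$ is constant by Schwarz reflection and the identity theorem. Suppose that $H=\R^2$ and $\n$ is not constant. After a translation and a rotation of $S^2$, the stereographic coordinate $u$ has a simple pole at $0$, with residue $a$. Consider the deformation $\n^t$ in $\Gamma=\overline D_R(0)$ given by
\[
 u^t:=u-t\,a\,\chi_0(z/R)/z .
\]
For $t<1$ it is a smooth homotopy, so $\int_\Gamma J(\n^t)=\int_\Gamma J(\n)=\Dir[\n;\Gamma]$. At $t=1$ the pole at $0$ disappears and the other poles are unchanged, so this integral drops by $4\pi$. The integral of \eqref{dbar} for $u^t$ is at most $M|a|^2/R^2$. Hence
\[
 \sup_t\Dir[\n^t;\Gamma]\le\Dir[\n;\Gamma]+\frac{M|a|^2}{R^2},\qquad
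 \Dir[\n^1;\Gamma]\le\Dir[\n;\Gamma]-4\pi+\frac{M|a|^2}{R^2}.
\]
For large $R$, this contradicts \eqref{S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Since $\int_\Omega\ell^{-2}\le M\log(\lambda/\rho)$, it suffices to prove the gradient bound. Suppose that it fails. Then there are smooth wells and $b$-stable equilibria $\Q_m$ with $\max d(\Q_m)\to0$ and $\max\ell|\nabla\Q_m|\to\infty$. By linear elliptic theory, each $\Q_m$ is $C^1$ up to the boundary.

\emph{Step 1: compactness.} Let the maximum of $\ell|\nabla\Q_m|$ be attained at $x_m$, and let $R_m:=|\nabla\Q_m(x_m)|^{-1}$, so that $R_m/\ell(x_m)\to0$. We pass to the variable $y=(x-x_m)/R_m$ and keep the name $\Q_m$. The potential becomes $R_m^2F$, and
\[
 \Delta\Q_m=R_m^2DF(\Q_m),\qquad |\nabla\Q_m(0)|=1,\qquad |\nabla\Q_m(y)|\le2\quad\text{for }|y|\le\frac{\ell(x_m)}{2R_m}.
\]
The last bound holds because $\ell$ is $1$-Lipschitz. Along a subsequence, the rescaled domains converge locally in $C^2$ to a plane or half-plane $H$, and the boundary data converge to a constant. This follows from the smoothness of the wells if $\ell(x_m)/\rho$ stays bounded, and from (W1) otherwise.

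We claim that $d:=d(\Q_m)\le MR_m^{-2}$ for $|y|\le\ell(x_m)/2R_m-1$. We may assume $R:=R_m\ge1$, and we argue as in \cite{bbh}. As a function on $S_0$, $d^2/2$ has gradient $\Y$ and Hessian $\mathrm{Id}-D\Pi\ge-Md$. So $h:=d(\Q_m)^2/2$ vanishes on the boundary and, by \eqref{F1},
\[
 \Delta h\ge R^2d^2/M_0-Md\ge cR^2h-MR^{-2}.
\]
On the part of the domain in $D_1(y_0)$, we compare $h$ with $M'R^{-4}+\exp\big(c'R(|y-y_0|^2-1)\big)$. This function is a supersolution if $M'$ is large and $c'$ is small. The maximum principle gives $h(y_0)\le M'R^{-4}+\exp(-c'R)\le MR^{-4}$, as claimed.

By the claim and \eqref{F1}, $|\Delta\Q_m|\le M$ locally. The $W^{2,p}$ estimates up to the boundary \cite{gt} give a subsequence that converges locally in $C^1$. Writing $\Q_m=\iota(\n_m)+\Y_m$, we have $\Y_m\to0$ and $\n_m\to\n$ locally in $C^1$. The limit $\n\in C^1(\overline H,S^2)$ is constant on $\partial H$, with $|\nabla\n|\le2$ and $|\nabla\n(0)|=1$.

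\emph{Step 2: the limit satisfies \eqref{S}.} Let $(\n^t)$ be a deformation in $\Gamma$ that satisfies the hypothesis of \eqref{S}. Take $\zeta\in C_{\mathrm c}^\infty(H,[0,1])$ equal to $1$ on $\Gamma$. For large $m$, we build a path from $\Q_m$ in three stages.

First, we follow $\iota(\n_m)+(1-s\zeta)\Y_m$ for $0\le s\le1$. The potential does not increase, and the Dirichlet integral changes by $o(1)$ as $m\to\infty$.

Second, we follow
\[
 \Q_m^t:=\iota(\n_m^t)+(1-\zeta)\Y_m,\qquad \n_m^t:=\frac{\n^t+\n_m-\n}{|\n^t+\n_m-\n|}\ \text{ in }\Gamma,\qquad\n_m^t:=\n_m\ \text{ elsewhere},
\]
up to a time $t_m<1$. Uniformly in $t\in[0,1]$,
\begin{equation}\label{transfer}
 E[\Q_m^t]\le E[\Q_m]+\Dir[\n^t;\Gamma]-\Dir[\n;\Gamma]+o(1).
\end{equation}

Third, we follow the straight segment from $\Q_m^{t_m}$ to $\Q_m^1$. Its endpoints agree outside $\Gamma$ and take values in $\N$ on $\Gamma$. By convexity, the Dirichlet integral along the segment does not exceed the larger of its values at the endpoints. The potential energy in $\Gamma$ is at most $MR_m^2\int_\Gamma|\Q_m^{t_m}-\Q_m^1|^2$. By dominated convergence, this is below $1/m$ if $t_m$ is close enough to $1$.

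For large $m$, the whole path lies in $\{E<E[\Q_m]+b\}$. Hence $E[\Q_m^1]\ge E[\Q_m]$, and \eqref{transfer} gives $\Dir[\n^1;\Gamma]\ge\Dir[\n;\Gamma]$ in the limit. So \eqref{S} holds. By Lemma~\ref{lem:liouville}, $\n$ is constant, which contradicts $|\nabla\n(0)|=1$.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $b$ be as in Theorem~\ref{th:main}. On smooth wells with $\rho$ and $\lambda/\rho$ sufficiently large, the number of distinct charges of $b$-stable equilibria in $\A_{\eta_b}$ lies between two positive multiples of $\log(\lambda/\rho)$. The multiples are independent of $\lambda$ and $\rho$.
\end{corollary}
\begin{proof}
For large $\rho$, the equilibria $\Q_k$ lie in $\A_{\eta_b}$. We combine Theorems~\ref{th:main} and~\ref{th:upper}.
\end{proof}

The gradient bound also describes the shape of $\Q_k$ in this setting. Each region $\{r<\ell<2r\}$ contributes a bounded amount to the charge. So, when $|k|$ is comparable to $\log(\lambda/\rho)$, the charge is spread over a positive fraction of all the dyadic scales between $\rho$ and $\lambda$.

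\section{Domains of Fixed Shape}
\label{sec:fixed}

Theorem~\ref{th:main} uses the separation between $\rho$ and $\lambda$. We now fix $(\Omega,\nb)$ and consider $\lambda\Omega$ with the boundary director $\nb(\cdot/\lambda)$. The set $\K$ does not depend on $\lambda$.

\begin{theorem}\label{th:fixed}
Suppose that no map in $\Hs$ is holomorphic or antiholomorphic. For every $k\in\K$ there are $b_k,\lambda_k>0$ such that, for all $\lambda\ge\lambda_k$, there is a $b_k$-stable equilibrium of charge $k$ on $\lambda\Omega$.
\end{theorem}

Let $\Dir_k:=\inf\{\Dir[\n;\Omega]\colon\n\in\Hs,\ \deg\n=k\}$. The next lemma is in essence due to Qing \cite{qing} and Kuwert \cite{kuwert}.

\begin{lemma}\label{lem:strict}
Under the assumption of Theorem~\ref{th:fixed}, each $\Dir_k$ is attained, and $\Dir_k<\Dir_j+4\pi|j-k|$ for $j\ne k$.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:near}, the functional $\Dir[\n;\Omega]+4\pi|\deg\n-k|$ is weakly lower semicontinuous on $\Hs$, and it has a minimizer. Any minimizer minimizes $\Dir$ among maps with its own charge. It is therefore weakly harmonic, and smooth in $\Omega$ \cite{helein}. It is neither holomorphic nor antiholomorphic, so Lemma~\ref{lem:insert} applies at some point for each sign. If its charge were not $k$, that lemma would lower the functional. Hence every minimizer has charge $k$, and the minimum is $\Dir_k$. A map that attains $\Dir_j$, with $j\ne k$, is not a minimizer, which gives the strict inequality.
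\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Since $\Dir_j\ge4\pi|j|$, only finitely many $j$ have $\Dir_j<\Dir_k$. By Lemma~\ref{lem:strict}, there is $g\in(0,1)$ such that
\[
 \Dir_k\le\Dir_j+(4\pi-3g)|j-k|\qquad\text{for all }j\in\K .
\]
Let $\sigma:=4\pi-2g$, and choose $\eta$ so small that \eqref{theta} holds and $\Dir_k/\kappa+g>\Dir_k$. By the scale invariance of $\Dir$, we have $\min G_k\le\Dir_k$ on $\lambda\Omega$. If $\Q\in\A_\eta$ has charge $j\ne k$, then \eqref{kappa} gives
\[
 G_k[\Q]\ge\Dir_j/\kappa+\sigma|j-k|\ge\Dir_k/\kappa+g>\Dir_k .
\]
So minimizers have charge $k$. The Lipschitz constant of $\nb(\cdot/\lambda)$ is $O(1/\lambda)$, and Proposition~\ref{prop:criterion} applies for large $\lambda$.
\end{proof}

\begin{corollary}\label{cor:fixed}
Let $\partial\Omega$ be of class $C^{1,1}$ but not real analytic, and let $\nb$ be the unit tangent or the unit normal. Then the number of stable equilibria on $\lambda\Omega$ tends to infinity as $\lambda\to\infty$.
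\end{corollary}
\begin{proof}
We check the assumption of Theorem~\ref{th:fixed}. Reflection in the equatorial plane preserves $\Hs$ and reverses the sign of $J$. So it is enough to exclude a holomorphic $\n\in\Hs$.

Let $f\colon D_1(0)\to\Omega$ be a conformal map. By the Kellogg-Warschawski theorem \cite{pommerenke}, $f'$ is continuous and non-zero on the closed disc. We extend $\n\circ f$ to the Riemann sphere by reflecting in the unit circle and in the equatorial plane. The extension is a holomorphic $H^1$ map, so it minimizes $\Dir$ among maps of its degree. Hence it is harmonic and real analytic.

It follows that $\nb\circ f$ is real analytic on the unit circle. There, $\arg f'$ differs from $\arg(\nb\circ f)-\arg z$ by a constant, so it is real analytic too. Thus $\log f'$ extends holomorphically across the circle, and $\partial\Omega$ is real analytic. This is a contradiction.
\end{proof}

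The corollary applies, for example, to a square whose corners are rounded by circular arcs of radius proportional to $\lambda$. The disc does not satisfy the assumption of Theorem~\ref{th:fixed}, and we make no claim about it.

\section{Conclusions}
\label{sec:conclusions}

In the full LdG theory, a polygonal well with smoothed corners has more stable states than any count based on its vertices can predict. Their number is at least of order $\log(\lambda/\rho)$, their barriers do not deteriorate as the well grows, and this is the true order of the range of charges among nearly uniaxial states with such a barrier. No chirality or external field is needed. The same states are local minimizers, for the uniform topology, in a prism of any height with natural boundary conditions on the top and bottom. Indeed, a nearby field lies in $\A_\eta$ and has the same charge on almost every horizontal slice.

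Several questions remain. Our constants are not explicit, and numerical work is needed to find the smallest square that holds a skyrmion. The upper bound counts charges rather than equilibria, and it does not cover states with defects. Strong planar anchoring on the top and bottom of a thin well would suppress the new states. Finally, the barrier comes from the uniaxial smoothing of the corners. We do not know whether it survives for perfectly sharp corners, or for the order reconstruction data of \cite{cms}, where a skyrmion might escape through the biaxial region at the boundary.

\end{document}
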